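\documentclass{article}
\usepackage[letterpaper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\eu}{\mathrm e}
\DeclareMathOperator{\vbl}{vbl}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\poly}{poly}

\title{The Cost of Adaptivity in the Dynamic Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of maintaining a solution to a Lov\'asz Local Lemma instance while an adaptive adversary inserts and deletes constraints. The amortized bound of Haeupler, Mitrovi\'c, Ramachandran, Sheu, and Tarjan pays for the description of every update. It is therefore logarithmic even when the dependency degree is bounded.

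\smallskip
We prove that, for bounded degree, the unmodified Moser--Tardos algorithm makes $2^{O(\log^* q)}$ amortized resamplings over $q$ updates. This holds up to Shearer's bound with any constant slack, for every initial assignment and every selection rule. It does not depend on the number of variables or on the description length of the constraints.

\smallskip
We also prove that constant amortized cost is impossible. An adaptive adversary can force \emph{every} algorithm to change $\Omega(\log^* q)$ variables per update, even for CNF formulas in which each variable occurs at most twice and the dependency graph is a forest.
\end{abstract}

\section{Introduction}

The Lov\'asz Local Lemma (LLL)~\cite{EL} says that a collection of bad events, or \emph{flaws}, can all be avoided if each is unlikely and depends on few others. Shearer~\cite{She} found the best possible condition in terms of the probabilities and the dependency graph. When the flaws are determined by independent variables, the Moser--Tardos (MT) algorithm~\cite{MT} finds a flawless assignment by repeatedly picking a flaw that holds and resampling its variables. Kolipaka and Szegedy~\cite{KS} showed that it converges throughout Shearer's region. With constant slack, it makes a constant expected number of resamplings per flaw.

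Haeupler, Mitrovi\'c, Ramachandran, Sheu, and Tarjan~\cite{HMRST} introduced the dynamic problem, in which an adversary inserts and deletes flaws. Their main theorem bounds the number of resamplings over $q$ updates by $\tilde O_{\psi,\eps}(q+m+\log|\Omega|)$. Here $m$ is the number of bits needed to describe the updates, $\Omega$ is the state space, and $\psi,\eps$ are the LLL parameters. The term $m$ comes from a union bound over all update sequences. For a CNF formula on $n$ variables with bounded clause size and degree, it costs $\Theta(\log n)$ per update, whereas a sequence fixed in advance costs $O(1)$ per update. This leads to the following question.
\begin{center}
\emph{Can the dynamic LLL be solved at constant amortized cost against an adaptive adversary?}
\end{center}
We show that the answer is no, but that the cost grows more slowly than any fixed iterate of the logarithm.

\subsection{Our results}

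\paragraph{Upper bound.} Our first result improves the theorem of~\cite{HMRST} for the MT algorithm against an adaptive adversary.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
Suppose that an adaptive adversary makes $q$ updates, and that the instance always has dependency degree at most $d$ and satisfies Shearer's condition with slack $\eps$. With probability at least $1-2^{-q}$, the total number of resamplings made by the MT algorithm is at most
\[
q\cdot\min\Big\{2^{\poly(d/\eps)\log^* q},\ \poly(d/\eps)\log q\Big\}.
\]
\end{theorem}

For fixed $d$ and $\eps$, the amortized cost is $2^{O(\log^* q)}$. For all degrees, the terms $m$ and $\log|\Omega|$ and the dependence on $\psi$ disappear, and Shearer's condition replaces the asymmetric LLL condition.

\paragraph{Lower bound.} The \emph{recourse} of an algorithm is the number of times it changes the value of a variable. Our second result applies to all algorithms, regardless of their running time or use of randomness.

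\begin{theorem}\label{thm:lower}
Fix $k\ge4$. For all large $q$, there is an adaptive adversary that makes at most $q$ clause updates to an initially empty $k$-CNF formula and forces every algorithm maintaining a satisfying assignment to have total recourse $\Omega(q\log^* q)$. At all times, each variable occurs in at most two clauses and the dependency graph is a forest.
\end{theorem}

These formulas have flaw probability $2^{-k}$ and degree at most $k$. Thus even an exponentially strong LLL condition does not give constant recourse. Table~\ref{tab} summarizes the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Ref.}&\textbf{Adversary}&\textbf{Condition}&\textbf{Cost per update}\\ \hline
\cite{HMRST}&oblivious&asymmetric LLL&$O(1)$ amortized\\
\cite{GP}&oblivious&$pd^{C}<1$, $C$ large&$O(1)$ expected\\
\cite{HMRST}&adaptive or clairvoyant&asymmetric LLL&$O(\log n)$ amortized\\
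\textbf{here}&adaptive&Shearer&$2^{O(\log^* q)}$ amortized\\
\textbf{here}&adaptive&even $p=2^{-d}$&$\Omega(\log^* q)$, all algorithms\\ \hline
\end{tabular}
\caption{Dynamic $k$-CNF on $n\le q$ variables, for fixed $k$, degree $d$ and slack, with $p=2^{-k}$.}\label{tab}
\end{table}

\paragraph{Scope.} We do not close the gap between $\log^* q$ and $2^{O(\log^* q)}$. Our upper bounds concern the variable setting, while~\cite{HMRST} also treats the framework of Achlioptas, Iliopoulos, and Sinclair~\cite{AIS}. For large $d$, their bound can be smaller than ours. They also allow a \emph{clairvoyant} adversary, who knows the future random bits. Against that adversary no bound in terms of $q,d,\eps$ alone is possible: on a variable with a huge domain, it can insert a single unlikely flaw containing the current value and arbitrarily many future samples.

\subsection{Related work}

\paragraph{Dynamic LLL.} Independently of~\cite{HMRST}, Assadi and Yazdanyar~\cite{AY} used entropy compression to color dynamic triangle-free graphs. They record the updates in the compressed string, and they too lose a factor $\log n$ against an adaptive adversary. Our second bound refines this common idea by recording less about each update. Ghaffari and Peng~\cite{GP} bound the expected cost of each individual update against an oblivious adversary, under a polynomial LLL condition. Together with the oblivious bounds, Theorem~\ref{thm:lower} separates the two adversaries unconditionally. Much larger conditional separations in running time are known for other problems~\cite{BBFKS}.

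\paragraph{Techniques.} We use the resampling table of~\cite{MT}. The counting of resampling sequences by the independence polynomial follows~\cite{KS}, in the language of heaps~\cite{CF,Vie}. Replacing a position by a height in a binary tree is the source of $\log^*$ in the work of Cole and Vishkin~\cite{CV}. Our labeling problem in Section~\ref{sec:label} was suggested by the private interior point problem~\cite{BNSV}, where recursion along a heavy path is used in~\cite{KLMNS}. Our hard instances encode sinkless orientation, which Brandt et al.~\cite{Bra} used for distributed lower bounds on the LLL.

\subsection{Organization}

Section~\ref{sec:prelim} gives the convergence criterion. Section~\ref{sec:dyn} states the model and the main theorem. Sections~\ref{sec:label} and~\ref{sec:bounded} prove the first upper bound, and Section~\ref{sec:general} proves the second. Section~\ref{sec:cnf} treats CNF formulas and proves the lower bound. Section~\ref{sec:concl} lists open problems.

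\section{Preliminaries}\label{sec:prelim}

We write $[N]=\{1,\dots,N\}$, and $\log^* x$ for the number of times $\log_2$ must be applied to $x$ to reach a value at most $1$.

\paragraph{The variable setting.} There is a countable family of independent random variables. A flaw $F$ is an event determined by a finite set $\vbl(F)$ of them, and $p_F$ is its probability. Two distinct flaws are \emph{adjacent} if they share a variable. For a finite set $S$ of flaws, let
\[
Z_S(p)=\sum_{U\subseteq S\text{ independent}}(-1)^{|U|}\prod_{F\in U}p_F .
\]

\begin{condition}\label{cond}
Each flaw of $\cF$ is adjacent to at most $d$ others, and $Z_S((1+\eps)p)>0$ for all $S\subseteq\cF$. Here $d\ge1$ and $0<\eps\le1$.
\end{condition}

This is Shearer's condition with slack $\eps$. Given the degree bound, it follows from the asymmetric condition $p_F\le(1-\eps)x_F\prod_{F'\sim F}(1-x_{F'})$ of~\cite{HMRST}, and from the symmetric condition $(1+\eps)\eu p(d+1)\le1$. Throughout, we put
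\[
\nu=1+\frac\eps8,\qquad \kappa=\frac{\eps}{64d}\Big(\frac{\eps}{16}\Big)^{d}.
\]
Note that $\ln\nu\ge\eps/9$ and $\ln(1/\kappa)=O(d\log(2/\eps))$.

\paragraph{Heaps.} A \emph{heap} over $S$ is a finite word over $S$, up to exchanging consecutive letters that are distinct and nonadjacent. Its \emph{elements} are the occurrences of letters. They are partially ordered by the precedences that no exchange can alter. In particular, the elements whose flaws contain a given variable are totally ordered. The $p$-weight of a heap is the product of $p_F$ over its elements. The Cartier--Foata identity~\cite{CF,Vie} states that, as a formal power series in $p$, the total weight of all heaps over $S$ is $1/Z_S(p)$. The next lemma, proved in Appendix~\ref{app}, allows an additive perturbation of the probabilities.

\begin{lemma}\label{lem:heaps}
Let $\cF$ satisfy Condition~\ref{cond}, let $F\in S\subseteq\cF$, and let $0\le p'\le(1+\eps/2)p+4\kappa$ coordinatewise.
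\begin{itemize}
\item[(a)] The heaps over $S$ have total $p'$-weight at most $(16/\eps)^{|S|}$.
\item[(b)] The heaps over $S$ that are empty, or whose only minimal element is an occurrence of $F$, have total $p'$-weight at most $16/\eps$.
\end{itemize}
\end{lemma}

\section{The dynamic Lov\'asz Local Lemma}\label{sec:dyn}

\subsection{Dynamic setup}

A run starts with an arbitrary assignment and no flaws. At each step an \emph{adaptive adversary}, who sees the entire past, may insert a flaw, delete a flaw, or select a present flaw that holds. The variables of a selected flaw are resampled. Each insertion creates a new flaw with its own identity. The dynamic MT algorithm, with any selection rule, is the special case in which updates wait until no flaw holds.

\begin{theorem}\label{thm:main}
There are $A=(2d/\eps)^{O(1)}$ and an absolute constant $c$ with the following property. Suppose that the adversary makes at most $q\ge2$ updates, and that the present flaws always satisfy Condition~\ref{cond}. Then the total number $T$ of resamplings satisfies $\Pr[T\ge N]\le \eu^{-\eps N/20}$ for every integer $N$ such that
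\[
\text{(i)}\ \ N\ge q\,2^{A\log^* q}\qquad\text{or}\qquad
\text{(ii)}\ \ N\ge c\,q\,\frac d\eps\Big(\log q+d\log\frac2\eps\Big).
\]
\end{theorem}

\subsection{The resampling table}

We fix the adversary's own random bits. \emph{Time} $t$ refers to the $t$-th resampling. Let $F_t$ be the flaw resampled at time $t$, and $\cF_t$ the set of flaws then present. The \emph{history} at time $t$ is everything that happens before the new values are drawn, including the choice of $F_t$.

Identify each flaw with its insertion number. Take a table of independent entries $\omega(F,i,x)$, each distributed as the variable $x$. The $i$-th resampling of $F$ reveals the row $\omega(F,i,\cdot)$ and uses it to overwrite $\vbl(F)$. Given the history, the unrevealed entries are independent and have their original distributions.

A \emph{test} is an event determined by a specified finite set of entries. The \emph{trivial test} uses no entries and always holds.

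\begin{lemma}\label{lem:tests}
At each time $t\le N$, choose as a function of the history a finite list $\cW_t$ of tests on unrevealed entries. Give them nonnegative values with $\sum_{W\in\cW_t}\val(W)\Pr[W]\le1$. The list is empty if the run has ended. Call $(W_1,\dots,W_N)\in\prod_t\cW_t$ \emph{successful} if its tests use pairwise disjoint sets of entries and all hold. For $z>0$, the probability that some successful sequence has $\prod_t\val(W_t)\ge z$ is at most $1/z$.
\end{lemma}
\begin{proof}
Let $Y_t$ be the sum of $\prod_{i\le t}\val(W_i)$ over the successful sequences of length $t$, with $Y_0=1$. Given the history at time $t$, a test in $\cW_t$ is independent of any collection of earlier tests that avoid its entries. Hence $\mathbf E Y_t\le\mathbf E Y_{t-1}$, and Markov's inequality applies to $Y_N$.
\end{proof}

\subsection{Overview of the analysis}

Suppose that the flaws of some set of resamplings are all present before the first of these resamplings. Then the adversary chose those flaws without knowing the random values involved, and we need not pay to describe them. We cover almost the whole run by such sets.

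\paragraph{Step 1 (Labeling the timeline).} Different parts of the instance may evolve at very different speeds, so the starting times must be chosen locally. We label each flaw with a starting time that changes rarely and usually agrees with the labels of its neighbors. This step is deterministic, and it is the source of the factor $2^{O(\log^* q)}$.

\paragraph{Step 2 (Constructing witnesses).} Each connected group of resamplings with a common label becomes a heap on an instance that is already known when the group starts.

\paragraph{Step 3 (Summing the weights).} Each resampling inside a witness gains a factor $\nu$. The few resamplings at the boundaries each lose a factor depending only on $d$ and $\eps$. Lemmas~\ref{lem:heaps} and~\ref{lem:tests} then show that long runs are unlikely.

\section{Labeling the timeline}\label{sec:label}

Fix $D\ge1$, $0<\delta<1$ and $s\ge\Lambda\ge1$, and put $\gamma=(\delta/(288D))^2$.

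\begin{definition}
A \emph{temporal graph} with horizon $N$ is a finite simple graph in which each edge $e$ carries a nonempty finite multiset of times in $[N]$, its \emph{contacts}. Let $n_e$ be their number, and let $\first(e)$ and $\last(e)$ be the earliest and latest times. For an interval $I$, let $n_e(I)$ count the contacts of $e$ in $I$. For a vertex $a$, put $n_a(I)=\sum_{e\ni a}n_e(I)$. The edge $e$ \emph{spans} $t$ if $\first(e)\le t<\last(e)$. The graph is \emph{$(D,s)$-bounded} if, for all $a$ and $t$, at most $D$ edges at $a$ span $t$, and $n_a(\{t\})\le s$.
\end{definition}

\begin{definition}
A \emph{labeling} assigns an integer $\lambda_a(t)$ to each vertex $a$ and time $t$. A contact of $e=ab$ at time $t$ is \emph{good} if
\[
\first(e)<\lambda_a(t)=\lambda_b(t)\le t,
\]
and \emph{bad} otherwise. A \emph{change} is a pair $(a,t)$ with $\lambda_a(t)\ne\lambda_a(t+1)$. The \emph{cost} of the labeling is the number of bad contacts plus $\Lambda$ times the number of changes. The minimum cost is $\opt(G)$.
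\end{definition}

We measure a temporal graph by
\[
M=\sum_e n_e,\qquad Q=\sum_e n_e^{1-\gamma},\qquad \cE=\Lambda Ms^{-\gamma}+s^\gamma Q .
\]
Deleting contacts preserves boundedness and does not increase $\cE$. Let $\tau_0=4$ and $\tau_{\ell+1}=2^{\tau_\ell}$.

\begin{theorem}\label{thm:label}
There is $K=(2D/\delta)^{O(1)}$ such that every $(D,s)$-bounded temporal graph $G$ with horizon at most $\tau_\ell$ has $\opt(G)\le\delta M+K^{\ell+1}\cE$.
\end{theorem}

We first look for a set of contacts that can be labeled cheaply with a single time. If there is none, the contacts have a special structure, which lets us replace the horizon by its logarithm.

\subsection{Blocks and incidences}

Let $G$ be $(D,s)$-bounded with horizon $2^h$. A \emph{block} is a dyadic interval of $[2^h]$. The blocks form a binary tree, with singletons at height $0$. The parent of $I$ is $I^+$. For each vertex $a$, we call one child of each block \emph{light}, choosing a child with the smaller value of $n_a$.

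Let $\psi(n)=\min(n/s,s/n)^\gamma$ for $n>0$, and $\psi(0)=0$. For a vertex or edge $z$, write $\psi_z(I)=\psi(n_z(I))$. An \emph{incidence} is a contact together with one end $a$ of its edge. Its \emph{mass} $\mu$ is the maximum of $\psi_a(I)$ over the blocks $I$ containing the contact. Let $\Phi$ be the total mass of all incidences. Thus $\Phi$ is small when, for most incidences, the counts along the containing blocks jump from far below $s$ to far above $s$.

Along the light blocks containing an incidence, the counts $n_a(I)$ at least double from one to the next, and so do the counts $n_a(I^+)$. Summing a geometric series on each side of $s$, and using $1-2^{-\gamma}\ge\gamma/2$, gives
\begin{equation}\label{eq:light}
\sum_a\sum_{I\text{ light}}n_a(I)\psi_a(I)\le\frac{4\Phi}\gamma,\qquad
\sum_a\sum_{I\text{ light}}n_a(I)\psi_a(I^+)\le\frac{4\Phi}\gamma .
\end{equation}

A block $I$ is \emph{interior} to $e$ if $\first(e)<\min I$ and $\max I<\last(e)$. A given time lies in interior blocks of at most $D$ edges at $a$. Hence, if each $\mathcal I_{a,e}$ is a family of disjoint blocks interior to $e$, then
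\begin{equation}\label{eq:interior}
\sum_a\sum_{e\ni a}\sum_{I\in\mathcal I_{a,e}}n_a(I)\psi_a(I)\le D\Phi .
\end{equation}
The \emph{rank} of the $i$-th contact $v$ of $e$, in time order, is $r(v)=\min(i,n_e+1-i)$. If $I$ contains $v$ and is not interior to $e$, then $n_e(I)\ge r(v)$. Since $\sum_{i\le n}i^{-\gamma}\le2n^{1-\gamma}$, we have
\begin{equation}\label{eq:rank}
R:=\sum_v(s/r(v))^\gamma\le4s^\gamma Q .
\end{equation}

\subsection{Tiles}

Let $I$ be a block and $S$ a set of vertices, and consider the contacts in $I$ with an end in $S$. Such a contact of $e$ is \emph{inner} if both ends are in $S$ and $\first(e)<\min I$. Otherwise it is \emph{outer}. We call $(I,S)$ a \emph{tile} if
\[
\#\text{outer}+2\Lambda|S|<\delta\cdot\#\text{inner}.
\]

\begin{lemma}\label{lem:tile}
If $G$ has no tile, then $\Phi\le224\,\cE/\delta$.
\end{lemma}
\begin{proof}
We apply the absence of tiles to the level sets of a weight function. For a vertex or edge $z$ with $n_z(I)>0$, put
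\[
g_z(I)=1-\big(n_z(I)/n_z(I^+)\big)^\gamma,\qquad w_z(I)=\psi_z(I)g_z(I),
\]
where $n_z(I^+)=\infty$ for the root. Put $w_z(I)=0$ if $n_z(I)=0$.

\medskip\noindent\emph{Sums along one contact.}
Let $I_0\subset\dots\subset I_h$ be the blocks containing a contact at $z$. Write $m_j=n_z(I_j)$, $u_j=(m_j/s)^\gamma$, $w_j=w_z(I_j)$ and $\mu=\max_j\psi(m_j)$. Then $w_j=\min(u_j^2,1)\,(1/u_j-1/u_{j+1})$, and
\begin{equation}\label{eq:chain}
\mu\le\sum_jw_j\le3\mu,\qquad
\sum_{j:\,m_j\ge r}w_j\le(s/r)^\gamma,\qquad
\sum_j\frac{w_j}{m_j}\le s^{-\gamma}.
\end{equation}
For the lower bound, telescope from the index that attains $\mu$. For the upper bound, the terms with $u_j\ge1$ telescope to at most $\mu$. The others satisfy $w_j\le\min(u_j,u_{j+1}-u_j)$, so they sum to at most $2\mu$. The second statement follows from $w_j\le1/u_j-1/u_{j+1}$, and the third from $w_j/m_j\le s^{-\gamma}(m_j^{\gamma-1}-m_{j+1}^{\gamma-1})$.

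\medskip\noindent\emph{Level sets.}
Since no $(I,S)$ is a tile,
\[
\frac\delta4\sum_{a\in S}n_a(I)\le\frac\delta2(\#\text{inner}+\#\text{outer})\le\#\text{outer}+\Lambda|S|.
\]
Take $S=\{a:w_a(I)>\theta\}$, integrate over $\theta>0$, and sum over $I$. By~\eqref{eq:chain}, the left side is at least $\delta\Phi/4$, and the terms $\Lambda|S|$ give at most $2\Lambda Ms^{-\gamma}$. An outer contact with both ends in $S$ has $\first(e)\in I$. Such an $I$ is not interior to $e$, so these contacts give at most $R$. An edge $e=ab$ with exactly one end in $S$ gives $n_e(I)|w_a(I)-w_b(I)|$. The triangle inequality now yields
\begin{equation}\label{eq:coarea}
\frac\delta4\Phi\le 2\Lambda Ms^{-\gamma}+R+\sum_a\sum_{e\ni a}\sum_I n_e(I)\,|w_a(I)-w_e(I)| .
\end{equation}

We bound the triple sum in three cases. For fixed $a$ and $e$, put $\rho(I)=n_e(I)/n_a(I)$, ignoring blocks with $n_a(I)=0$. If $\rho=\rho(I)>0$, then $\psi_e(I)/\psi_a(I)\in[\rho^\gamma,\rho^{-\gamma}]$. Since $\rho^{1-\gamma}-\rho\le\gamma$, it follows that
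\begin{equation}\label{eq:psi}
n_e(I)\,|\psi_a(I)-\psi_e(I)|\le\gamma\,n_a(I)\psi_a(I).
\end{equation}

\medskip\noindent\emph{Case 1: $I$ is not interior to $e$.}
Use $|w_a-w_e|\le w_a+w_e$ and the second statement of~\eqref{eq:chain}. Each edge has two ends, so the total is at most $4R$.

\medskip\noindent\emph{Case 2: $I$ is interior to $e$, but $I^+$ is not.}
For $z\in\{a,e\}$ we have $0\le\psi_z(I)-w_z(I)\le(s/n_e(I^+))^\gamma$. For fixed $e$, these blocks are disjoint, and $n_e(I^+)\ge r(v)$ for each contact $v$ of $e$ in $I$. By~\eqref{eq:psi} and~\eqref{eq:interior}, the total is at most $\gamma D\Phi+2R$.

\medskip\noindent\emph{Case 3: $J=I^+$ is interior to $e$.}
Use $|w_a-w_e|\le|\psi_a-\psi_e|g_a+\psi_e|g_a-g_e|$. By~\eqref{eq:psi} and~\eqref{eq:chain}, the first term contributes at most $3\gamma D\Phi$.

For the second term, put $y_I=\rho(I)/\rho(J)$. We have
\[
\psi_e(I)\le\rho(I)^{-\gamma}\psi_a(I),\qquad
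|g_a(I)-g_e(I)|=\Big(\frac{n_a(I)}{n_a(J)}\Big)^{\gamma}|y_I^\gamma-1|,\qquad
\psi_a(I)\Big(\frac{n_a(I)}{n_a(J)}\Big)^{\gamma}\le\psi_a(J).
\]
Therefore
\begin{equation}\label{eq:ratio}
\begin{aligned}
n_e(I)\psi_e(I)|g_a(I)-g_e(I)|&\le n_a(I)\psi_a(J)\,\rho(J)^{1-\gamma}\,|y_I-y_I^{1-\gamma}|\\
&\le2\gamma\,n_a(I)\psi_a(J)\sqrt{\rho(J)}\,|y_I-1| .
\end{aligned}
\end{equation}
To check the last step, note that $|y-y^{1-\gamma}|\le\gamma(1-y)$ for $y\le1$, and that $|y-y^{1-\gamma}|\le\gamma(y-1)(1+\ln y)$ for $y\ge1$. Also $y_I\le1/\rho(J)$, and $x^{1/4}(1+\ln(1/x))\le2$ on $(0,1]$.

The two children $I$ of $J$ satisfy $\sum_In_a(I)(y_I-1)=0$. Thus $n_a(I)|y_I-1|$ is the same for both, and
\[
\sum_In_a(I)\sqrt{\rho(J)}\,(\sqrt{y_I}-1)^2=2\sum_In_a(I)\big(\sqrt{\rho(J)}-\sqrt{\rho(I)}\big).
\]
Apply $|y-1|\le\sqrt\gamma+2(\sqrt y-1)^2/\sqrt\gamma$ to the light child $J'$. The sum of~\eqref{eq:ratio} over both children is then at most
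\begin{equation}\label{eq:children}
4\gamma^{3/2}\,n_a(J')\psi_a(J)+16\sqrt\gamma\,\psi_a(J)\sum_In_a(I)\big(\sqrt{\rho(J)}-\sqrt{\rho(I)}\big).
\end{equation}
This is nonnegative also when $\rho(J)=0$, so we may sum it over all interior $J$. By~\eqref{eq:light}, the first terms total at most $16\sqrt\gamma D\Phi$.

Distribute the second terms over the incidences at $a$. The blocks that contain a given incidence and are interior to $e$ form an initial segment $I_0,\dots,I_i$. The incidence receives $16\sqrt\gamma$ times
\[
\sum_{j=1}^i\psi_a(I_j)\big(\sqrt{\rho(I_j)}-\sqrt{\rho(I_{j-1})}\big).
\]
This sum is at most its mass $\mu$. Indeed, $\psi_a(I_j)$ is unimodal in $j$, so each set $\{j:\psi_a(I_j)>\theta\}$ is an interval, over which the differences telescope to at most $1$. Each incidence is involved for at most $D$ edges $e$, so the second terms also total at most $16\sqrt\gamma D\Phi$.

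\medskip
Substituting the three cases into~\eqref{eq:coarea} gives $\frac\delta4\Phi\le36\sqrt\gamma D\Phi+7R+2\Lambda Ms^{-\gamma}$. Since $36\sqrt\gamma D=\delta/8$, the lemma follows from~\eqref{eq:rank}.
\end{proof}

\subsection{Contracting the timeline}

\begin{lemma}\label{lem:contract}
There is a $(D,s)$-bounded temporal graph $G'$ with horizon $h$ such that
\[
M'\le M,\qquad \cE'\le2\cE+16D\Phi/\gamma,\qquad
\opt(G)\le\opt(G')+6\cE+(D+12/\gamma)\Phi .
\]
\end{lemma}
\begin{proof}
A block $I$ is \emph{big} for a vertex or edge $z$ if $n_z(I)>s$, and \emph{small} otherwise. Singletons are small. A big block satisfies $n_z(I)\psi_z(I)=s^\gamma n_z(I)^{1-\gamma}\ge s$.

\medskip\noindent\emph{Sharp contacts.}
A contact of $e=ab$ is \emph{sharp} if it lies in a non-root block $I$ that is small for $a$ and $b$, and whose parent is big for $e$. We call $I^+$ its \emph{junction}.

For a contact $v$ of $e$ that is not sharp, take the largest block $I$ that contains $v$ and is small for $e$. If $I$ is not interior to $e$, then $r(v)\le s$, and there are at most $R$ such contacts. Otherwise $I$ is big for an end $a$, and $n_e(I)\le s\le n_a(I)\psi_a(I)$. By~\eqref{eq:interior}, at most $R+D\Phi$ contacts in all are not sharp.

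\medskip\noindent\emph{Construction of $G'$.}
The big blocks of a vertex $a$, if there are any, form a subtree containing the root. Detaching each big light block from its parent splits this subtree into vertical paths, the \emph{spines} of $a$. At most $2M/s$ spines contain the root. By~\eqref{eq:light}, there are at most $4\Phi/(\gamma s)$ others.

The vertices of $G'$ are the triples $(a,P,\sigma)$, where $P$ is a spine of $a$ and $\sigma\in\{\text{left},\text{right}\}$. Suppose that $a$ has a big block, and let $t$ be a time. Let $I$ be the largest small block for $a$ containing $t$. Let $P$ be the spine containing $I^+$, let $\sigma$ be the side of $I$ in $I^+$, and let $j$ be the height of $I^+$. Map $(a,t)$ to the vertex $(a,P,\sigma)$ and the new time
\[
t'=j\ \text{ if }\sigma=\text{right},\qquad t'=h+1-j\ \text{ if }\sigma=\text{left}.
\]
Among the times mapped to a fixed new vertex, $t'$ is nondecreasing in $t$, and each value of $t'$ comes from one small block. The two ends of a sharp contact have the same junction and side. We replace the contact by one between their images, at their common new time. These are all the contacts of $G'$.

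The graph $G'$ is $(D,s)$-bounded. The bound $s$ holds because each new time at a new vertex comes from a small block. By monotonicity, all new edges at $(a,P,\sigma)$ that span a given new time come from old edges spanning one common old time. Two of them cannot come from the same old edge $ab$, since distinct spines of $b$ meet $P$ in disjoint intervals of heights.

\medskip\noindent\emph{The size of $G'$.}
Let a new edge $e'$ come from $e=ab$ and the spines $P_a,P_b$. Let $J$ be the top block of $P_a\cap P_b$, which is also the top of $P_a$ or of $P_b$. All contacts that give rise to $e'$ lie in $J$.

Suppose first that $J$ contains all contacts of $e$, and let $J_e$ be the smallest block that does so. Every junction of $e$ is contained in $J_e$, so $J_e\in P_a\cap P_b$. This determines both spines. Hence at most two such edges $e'$ come from $e$, and they contribute at most $2Q$ to $Q'$ in total.

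Otherwise $J$ is not the root, so it is big and light for an end of $e$, say $a$. At most $2D$ edges at $a$ have contacts both inside and outside $J$. Given $e$ and $J$, there are at most two choices of $e'$, and $n_{e'}\le n_a(J)$. By~\eqref{eq:light}, these edges contribute at most $4D\cdot s^{-\gamma}\cdot4\Phi/\gamma$ to $Q'$. This proves the bound on $\cE'$.

\medskip\noindent\emph{Pulling back a labeling.}
Take an optimal labeling of $G'$. Suppose that $(a,t)$ maps to $(a,P,\sigma)$ at time $t'$, where the label is $\theta'$.
\begin{itemize}
\item If $\sigma=\text{right}$, put $\lambda_a(t)=1+\max J$, where $J$ is the block of $P$ at height $\theta'-1$.
\item If $\sigma=\text{left}$, put $\lambda_a(t)=\min J$, where $J$ is the block of $P$ at height $h+1-\theta'$.
\end{itemize}
If the block $J$ does not exist, or if $a$ has no big block, put $\lambda_a(t)=0$.

Consider a good contact of a new edge $e'$. Let $t$ be its old time and $J_2$ its junction. Let $t_1\ge\first(e)$ and $J_1$ be the old time and junction of a first contact of $e'$. The spines of both ends contain $J_1$, $J_2$ and every block between them. The inequalities $\first(e')<\theta'\le t'$ place $J$ on this common path, so both ends receive the same label. On the right side, $J_1\subseteq J$ and $J$ lies in the left child of $J_2$. Hence $t_1<1+\max J\le t$. On the left side, $J_2\subseteq J$ and $J$ lies in the right child of $J_1$. Hence $t_1<\min J\le t$. In both cases the old contact is good.

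By monotonicity, the changes $(a,t)$ for which $t$ and $t+1$ map to the same new vertex can be charged to distinct changes in $G'$. Every other change occurs at one of the two boundaries of the top block of a spine, or where the left side of a spine ends and its right side begins. There are at most three such places per spine. As $\Lambda\le s$, they cost at most $6\Lambda Ms^{-\gamma}+12\Phi/\gamma$. Adding the contacts that are not sharp completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:label}}

We may pad the horizon to exactly $\tau_\ell$. We use induction on $\ell$ and, for fixed $\ell$, on $M$. If $\ell=0$, then $n_e\le4s$ for every edge, so a constant labeling costs at most $M\le(4s)^\gamma Q\le2\cE$.

Let $\ell\ge1$, and suppose that $(I,S)$ is a tile. Delete its inner and outer contacts, and label the remaining graph by induction. Then overwrite $\lambda_a(t)$ with $\min I$ for all $a\in S$ and $t\in I$. The good contacts of the remaining graph stay good, and the inner contacts become good. The cost rises by at most $\#\text{outer}+2\Lambda|S|<\delta\cdot\#\text{inner}$, as required.

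If there is no tile, Lemmas~\ref{lem:tile} and~\ref{lem:contract} give a graph $G'$ with horizon $\tau_{\ell-1}$ such that $\cE'\le K_1\cE$ and $\opt(G)\le\opt(G')+K_1\cE$. Here $K_1=(2D/\delta)^{O(1)}$ and $K_1\ge1$. With $K=2K_1$, induction gives
\[
\opt(G)\le\delta M+K^\ell K_1\cE+K_1\cE\le\delta M+K^{\ell+1}\cE.\tag*{\qed}
\]

\section{Bounded degree -- proof of convergence}\label{sec:bounded}

We prove Theorem~\ref{thm:main} under hypothesis (i). Put
\[
D=d+1,\qquad \xi=\frac{\eps}{200\ln(1/\kappa)},\qquad \delta=\frac{\xi}{3D(D+2)},
\]
and take $\gamma$ and $K$ from Section~\ref{sec:label}. Let $\ell=\log^* N$, so that $N\le\tau_\ell$. For a large enough integer $A_0=(2d/\eps)^{O(1)}$, the choices $s=2^{A_0(\ell+1)}$, $C=s^2$ and $\Lambda=\ln C$ satisfy $s\ge D$, $s\ge\Lambda\ge1$ and
\begin{equation}\label{eq:s}
K^{\ell+1}s^{-\gamma}(\Lambda+2)\le\delta .
\end{equation}
Write $N=xq$. Then $\ell\le\log^*q+\log^*x+1$, so for a suitable $A=O(A_0^2)$, hypothesis (i) implies $N\ge Cq$.

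We pretend that after a flaw's $C$-th resampling, the adversary deletes it and inserts a copy. This does not affect the assignments. Now each flaw is resampled at most $C$ times, and the number $\bar q$ of flaws inserted before time $N$ satisfies $\bar q\le q+N/C\le2N/C$.

\subsection{Witness construction}

Consider a run with $T\ge N$, up to time $N$. Form a temporal graph whose vertices are the flaws, together with a private twin of each flaw. At each time $t$, add a contact between $F_t$ and its twin, and one between $F_t$ and each adjacent flaw in $\cF_t$.

If an edge between two flaws spans $t$, then both are present at time $t$. So the graph is $(D,s)$-bounded. It has at most $DN$ contacts. It has at most $D\bar q$ edges, since each flaw has at most $d$ neighbors when inserted. By concavity, $Q\le DN(2/C)^\gamma$, and hence $\cE\le DNs^{-\gamma}(\Lambda+2)$. Theorem~\ref{thm:label} and~\eqref{eq:s} give a labeling with $b$ bad contacts and $f$ changes such that $b+\Lambda f\le2\delta DN$. Also $\Lambda\bar q\le\delta N$ by~\eqref{eq:s}, so
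\begin{equation}\label{eq:cost}
b+\Lambda(f+\bar q)\le3\delta DN .
\end{equation}

The \emph{label} of time $t$ is $\theta=\lambda_{F_t}(t)$. The time is \emph{valid} if $\theta\le t$ and $F_t$ was resampled before time $\theta$. If the twin contact at time $t$ is good, then $t$ is valid.

The flaws of the valid times with label $\theta$ are all present at time $\theta$. Split these times according to the connected components of the dependency graph on those flaws, and call each part a \emph{piece}. All flaws of a piece are present at its earliest time. A valid time $t$ is \emph{clean} if every variable of $F_t$ was last resampled at a time in the same piece. A \emph{streak} is a maximal sequence of consecutive resamplings of one flaw that lie in one piece.

\begin{claim}\label{clm:clean}
At most $\xi N$ times are not clean, and there are at most $\xi N/\Lambda$ streaks.
\end{claim}
\begin{proof}
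While the label of a flaw stays constant, its valid resamplings are consecutive and lie in one piece. So there are at most $f+\bar q$ streaks, and~\eqref{eq:cost} gives the second statement.

At most $b$ times are invalid. Let $t$ be valid but not clean, and put $F=F_t$. Some variable of $F$ was last resampled at a time $u$ outside the piece of $t$. Put $F'=F_u$. Since $F$ was resampled before, it is present at time $u$, and $t$ is its first resampling after $u$. Thus each $u$ arises from at most $D$ times $t$. Moreover, $u$ is the last resampling of $F'$ before $t$.

If $u$ were valid and had the same label as $t$, the two times would be in the same piece. So one of the following holds.
\begin{itemize}
\item The time $u$ is invalid. There are at most $b$ such $u$.
\item We have $\lambda_{F'}(u)\ne\lambda_{F'}(t)$. Then $u$ is the last resampling of $F'$ before some change of its label, and there are at most $f$ such $u$.
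\item The flaw $F'$ is deleted before time $t$. Then $u$ is its final resampling, and there are at most $\bar q$ such $u$.
\item The flaw $F'$ is present at time $t$, and $\lambda_{F'}(t)\ne\lambda_F(t)$. Then the contact between $F$ and $F'$ at time $t$ is bad, and there are at most $b$ such $t$.
\end{itemize}
In total, at most $2b+D(b+f+\bar q)\le(D+2)\cdot3\delta DN=\xi N$ times are not clean.
\end{proof}

\subsection{Weights of the witnesses}

Given the history at time $t$, a \emph{witness at $t$} consists of the following data:
\begin{itemize}
\item a connected set $S\subseteq\cF_t$ containing $F_t$, and a heap over $S$ in which every flaw of $S$ occurs;
\item for each $F\in S$, increasing \emph{indices} in $[C]$ for its occurrences, all larger than the number of resamplings of $F$ before time $t$;
\item a set of elements marked \emph{clean}, such that each variable of a clean element also belongs to some element below it.
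\end{itemize}
For each of its variables $x$, a clean element \emph{reads} the entry $\omega(F',i,x)$, where $F'$ and $i$ are the flaw and index of the last element below it that contains $x$. The witness is the test that the flaw of every clean element holds on the values it reads. The entries read are distinct and unrevealed. So the probability of the witness is the product of $p_F$ over its clean elements.

A streak of a witness is a maximal sequence of consecutive indices of one flaw. Define
\[
\val(W)=\nu^{\#\text{clean}}\ \kappa^{\#\text{not clean}}\ (\kappa/C)^{\#\text{streaks}} .
\]

\begin{claim}\label{clm:weights}
For every history, the witnesses at $t$ satisfy $\sum_W\val(W)\Pr[W]\le\eps/32$.
\end{claim}
\begin{proof}
Fix $S$ and the heap. The indices are determined by the occurrences that begin streaks and by the indices of those occurrences, each of which has at most $C$ choices. The first occurrence of each flaw begins a streak. Summing over indices and marks therefore gives at most $\kappa^{|S|}$ times the $p'$-weight of the heap, where
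\[
p'=(1+\kappa)(\nu p+\kappa)\le(1+\eps/2)p+2\kappa .
\]
By Lemma~\ref{lem:heaps}(a), the sum over heaps is at most $(16\kappa/\eps)^{|S|}\le(\eps/(64d))^{|S|}$. In a graph of maximum degree $d$, a given vertex lies in at most $(\eu d)^{j-1}$ connected sets of size $j$. The total is thus at most $\sum_{j\ge1}(\eu d)^{j-1}(\eps/(64d))^j\le\eps/32$.
\end{proof}

\subsection{Summing over the run}

Let $\cW_t$ consist of the witnesses at $t$ and the trivial test with value $1$. Divide all values by $1+\eps/32$, so that Lemma~\ref{lem:tests} applies.

Suppose that $T\ge N$. Each piece defines a witness at its earliest time, with the actual order, indices and clean marks. These earliest times are distinct. At all other times, choose the trivial test. A clean element reads exactly the values that its variables had when it was selected, so every chosen test holds. No entry is read twice, because a value is overwritten by the resampling that reads it. The chosen sequence is therefore successful.

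By Claim~\ref{clm:clean} and $\Lambda=\ln C$, the logarithm of the product of its values is at least
\[
N\Big(-\frac\eps{32}+(1-\xi)\frac\eps9-2\xi\ln\frac1\kappa-\xi\Big)
\ge N\Big(\frac\eps9-\frac\eps{32}-4\xi\ln\frac1\kappa\Big)\ge\frac{\eps N}{20}.
\]
Lemma~\ref{lem:tests} gives $\Pr[T\ge N]\le\eu^{-\eps N/20}$. \qed

\section{Arbitrary degree -- proof of convergence}\label{sec:general}

We now prove Theorem~\ref{thm:main} under hypothesis (ii). Here we work with the original flaws, without inserting copies.

\paragraph{Witness construction.} Round each probability up to $\tilde p_F=\kappa(\lfloor p_F/\kappa\rfloor+1)$. A resampling of $F$ is \emph{settled} if $F$ was resampled before, and no neighbor of $F$ has been inserted since its previous resampling. At most $(d+1)q$ resamplings are unsettled.

The \emph{transcript} of a run with $T\ge N$ has two parts. The first is the list of updates before time $N$. A deletion is recorded by the insertion number of the flaw. An insertion is recorded by $\tilde p_F$ and the numbers of the flaw's present neighbors. There are at most $(3(q+1)^d/\kappa)^q$ such lists. The second part is the heap of the first $N$ resamplings, with the settled elements marked. In this heap, two flaws count as adjacent if they are adjacent at a moment when both are present.

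\paragraph{Weight of a transcript.} A fixed transcript occurs with probability at most $\prod_{\text{settled}}\tilde p_F$. To see this, suppose that the run has this transcript, and let $v$ be a settled occurrence of $F$ with previous occurrence $v^-$. Each variable of $F$ is last written before $v$ by $v^-$ or by a later resampling, and the flaw that writes it is present at the time of $v^-$. Thus the history at that time and the transcript determine the entries that $v$ reads. These entries are still unrevealed.

At the time of $v^-$, we list the single test that $F$ holds on these entries, with value $1/\tilde p_F$. If the history is already incompatible with the transcript, we use the empty list. At other times we list the trivial test with value $1$. If the transcript occurs, the resulting sequence is successful, and Lemma~\ref{lem:tests} gives the stated bound.

\paragraph{Summing over transcripts.} Fix an update list that can occur, and put $p'=\nu\tilde p+\kappa$. Comparing with any run that has this list, we have $p'\le(1+\eps/2)p+4\kappa$. So Lemma~\ref{lem:heaps} applies to every set of simultaneously present flaws. Summing over the marks, a given heap occurs with probability at most $\nu^{-N}(\nu/\kappa)^{(d+1)q}$ times its $p'$-weight.

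Assign each element of the heap to the latest-inserted flaw $F$ that occurs at or below it. The heap is the concatenation of the resulting parts, in order of insertion. If the part assigned to $F$ is nonempty, its only minimal element is the first occurrence of $F$. All its flaws are present just after $F$ is inserted. By Lemma~\ref{lem:heaps}(b), the possible heaps have total $p'$-weight at most $(16/\eps)^q$. Therefore
\[
\Pr[T\ge N]\le\Big(\frac{3(q+1)^d}{\kappa}\Big)^q\Big(\frac\nu\kappa\Big)^{(d+1)q}\Big(\frac{16}\eps\Big)^q\eu^{-\eps N/9}.
\]
The logarithm of the prefactor is $O\big(qd(\log q+d\log(2/\eps))\big)$. For a large enough constant $c$, hypothesis (ii) makes the whole expression at most $\eu^{-\eps N/20}$. \qed

\section{Dynamic CNF problem}\label{sec:cnf}

\subsection{Upper bound}

Fix $k$ and $d$ with $\eu\,2^{-k}(d+1)<1$, and consider $k$-CNF formulas of dependency degree at most $d$. Store the clauses containing each variable, and keep a stack of clauses to be checked. An insertion pushes the new clause. A resampling pushes the resampled clause and its neighbors. Each update and each resampling then accounts for $O(1)$ time. By Theorem~\ref{thm:main}, after the variables are initialized, a satisfying assignment is maintained in $2^{O(\log^* q)}$ amortized update time against an adaptive adversary, with probability at least $1-2^{-q}$.

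\subsection{Lower bound}

We prove Theorem~\ref{thm:lower}. The adversary keeps joining trees, and it tries to cut an edge only after the algorithm has reversed it $L$ times. The difficulty is to keep the trees small enough that there are always two to join.

\paragraph{The formula.} The adversary maintains a forest on $n$ vertices, each with $k$ \emph{slots}. An edge occupies one slot at each end, and an unoccupied slot is a \emph{port}. Each vertex has a clause with one literal per slot. An edge is a variable that occurs with opposite signs in its two slots. A port is a variable that occurs only once.

We can link ports in different trees, or cut an edge, by replacing one literal in one clause. This takes two updates, and $kn+1$ variables suffice. An edge keeps its variable throughout its life. The formula always has the structure required by the theorem. Since $\eu(k+1)2^{-k}<0.85$, it also satisfies Condition~\ref{cond} with $d=k$ and $\eps=1/10$.

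\paragraph{Parameters and invariant.} Given $L\ge1$, put $n_0=1$ and, for $1\le j\le L$,
\[
B_j=2^{j+1}kn_{j-1},\qquad n_j=(kn_{j-1})^{B_j+1}.
\]
Take $n=1+n_L\prod_jB_j$. For $j\ge2$ we have $n_j\le2^{2^{n_{j-1}}}$, so $\log^* n=O(L)$ for fixed $k$.

The adversary keeps the following records. Each tree has a \emph{root} with at least one port, and each edge \emph{points} toward the root. Each edge has an \emph{age} in $[L]$. Each vertex $v$ has counters $c_j(v)\in\{0,\dots,B_j-1\}$ for $j\in[L]$. Initially the vertices are isolated and the counters are zero. Between rounds, the following invariant holds.
\begin{quote}
If an edge of age $i$ points from $u$ to $w$, then $c_i(u)<c_i(w)$, and $c_j(u)=c_j(w)$ for all $j>i$.
\end{quote}

\begin{claim}\label{clm:size}
Under the invariant, each component formed by the edges of age at most $j$ has at most $n_j$ vertices. In particular, some two roots have identical counters.
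\end{claim}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. In such a component, contract the edges of age less than $j$. This gives a rooted tree whose nodes each contain at most $n_{j-1}$ vertices, and so have at most $kn_{j-1}$ children. The counter $c_j$ is constant on each node and increases strictly toward the root. Hence there are at most $B_j$ levels and at most $(kn_{j-1})^{B_j}$ nodes, which proves the bound. Taking $j=L$ shows that there are more than $\prod_jB_j$ trees.
\end{proof}

\paragraph{One round.} The adversary performs four steps.
\begin{enumerate}
\item Link ports of two roots with identical counters by a new edge of age $0$. Look at the satisfying assignment that the algorithm returns.
\item Traverse the new edge from the slot whose literal is true. From each vertex reached, continue through a slot whose literal is true, and stop when that slot is a port. The literal of the slot by which we enter a vertex is false, so this traces a simple path $\Pi$. Make the last vertex the root of the merged tree. The edges of $\Pi$ now point forward, and all other edges keep their directions.
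\item For each edge $e$ of $\Pi$ with age $j-1<L$, add $1$ to $c_j$ at every vertex reachable from the forward end of $e$ along edges other than $e$ of age at most $j-1$. After doing this for all $e$, increase the age of each edge of $\Pi$ by one.
\item Cut every edge of age $L+1$; such an edge \emph{retires}. Then, whenever $c_j(v)\ge B_j$, reset $c_j(v)$ to zero and cut all edges at $v$; these cuts are \emph{premature}. After any cut, the tail of the edge becomes the root of its tree.
\end{enumerate}

\begin{claim}
Each round preserves the invariant.
\end{claim}
\begin{proof}
Fix $j$ and an edge $e$ whose age after Step~3 is at most $j$.

Suppose that its earlier age was at most $j-1$. Then its ends had equal values of $c_j$; for the new edge this holds by Step~1. Every increment of $c_j$ caused by another edge affects both ends or neither. The edge $e$ itself causes an increment exactly when its age becomes $j$, and this increment affects its head but not its tail. So the required relation holds.

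Otherwise $e$ had age $j$ and is not on $\Pi$. Since $\Pi$ contains both old roots, $e$ points toward $\Pi$ and separates its tail from $\Pi$. No increment of $c_j$ crosses $e$, so the counter at the tail is unchanged. The counter at the head does not decrease.

Finally, Step~4 only removes edges and changes counters of vertices that become isolated.
\end{proof}

\paragraph{Recourse.} Consider $r$ rounds, which create $r$ edges. Each edge passes from age $j-1$ to age $j$ at most once. By Claim~\ref{clm:size}, it then increments $c_j$ at no more than $n_{j-1}$ vertices. Each reset of $c_j$ consumes at least $B_j$ increments and causes at most $k$ cuts. The number of premature cuts is therefore at most
\[
\sum_{j=1}^L\frac{k\,r\,n_{j-1}}{B_j}\le\frac r2 .
\]
Fewer than $n$ edges remain at the end, so at least $r/2-n$ edges retire.

An edge always points in the direction of its latest traversal. After the new edge, $\Pi$ leads away from an old root. Thus consecutive traversals of an edge have opposite directions, and the algorithm must change the edge's variable between them. A retired edge is traversed $L+1$ times, so it accounts for at least $L$ changes.

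The adversary makes at most $n+4r$ updates. Given a large $q$, take the largest $L$ with $40n\le q$, so that $L=\Omega(\log^* q)$. Play $r=\lfloor(q-n)/4\rfloor\ge q/5\ge8n$ rounds. The total recourse is at least $L(r/2-n)\ge Lq/20$. This holds for every sequence of satisfying assignments that the algorithm may return. \qed

\medskip
An MT resampling changes at most $k$ variables. So on these formulas the MT algorithm makes $\Omega(q\log^* q)$ resamplings under every selection rule.

\section{Conclusion and future work}\label{sec:concl}

For bounded degree and constant slack, the amortized cost of the dynamic LLL against an adaptive adversary lies between $\Omega(\log^* q)$ and $2^{O(\log^* q)}$. The main open question is whether $O(\log^* q)$ is achievable. Our labeling method may not suffice, since the related interior point problem under cumulative privacy has a lower bound of roughly $2^{\log^*|X|}$ on a domain $X$~\cite{CLNSS}. It would also be interesting to combine the $\log^*$ dependence with polynomial dependence on $d/\eps$, to extend it to the framework of~\cite{AIS}, and to determine the worst-case cost of a single update.

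\appendix
\section{Proof of Lemma~\ref{lem:heaps}}\label{app}

Put $r(S,F)=1-Z_S/Z_{S-F}$. Let $F_1,\dots,F_j$ be the neighbors of $F$ in $S$, and let $S_i=S\setminus\{F,F_1,\dots,F_{i-1}\}$. The identity $Z_S=Z_{S-F}-p_FZ_{S_{j+1}}$ gives
\begin{equation}\label{eq:rec}
r(S,F)=\frac{p_F}{\prod_{i=1}^j\big(1-r(S_i,F_i)\big)} .
\end{equation}
Write $\hat r$ and $r'$ for these ratios at $(1+\eps)p$ and at $p'$. Condition~\ref{cond} gives $0\le\hat r<1$. Let $\alpha=1-\eps/8$ and $\beta=\eps/(16d)$. We prove by induction on $|S|$ that $Z_S(p')>0$ and $r'(S,F)\le\alpha\hat r(S,F)+\beta$.

Whenever the latter inequality holds, so do
\[
1-r'\ge(1-\beta)(1-\hat r)\qquad\text{and}\qquad 1-r'\ge\eps/16 .
\]
In~\eqref{eq:rec}, use the first bound for the term $(1+\eps/2)p_F$ and the second for the term $4\kappa$. This gives
\[
r'(S,F)\le\frac{1+\eps/2}{1+\eps}(1-\beta)^{-d}\,\hat r(S,F)+4\kappa\Big(\frac{16}\eps\Big)^d
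\le\frac{1-\eps/4}{1-\eps/16}\,\hat r(S,F)+\beta\le\alpha\hat r(S,F)+\beta .
\]
Hence $Z_S(p')\ge(\eps/16)Z_{S-F}(p')>0$, which completes the induction.

The same argument applies to $zp'$ for every $z\in[0,1]$, so $Z_S(zp')$ has no zero in that interval. By the Cartier--Foata identity, the power series $1/Z_S(zp')$ has nonnegative coefficients. By Pringsheim's theorem, its radius of convergence, if finite, is a zero of $Z_S(zp')$. So the series converges at $z=1$, and the total weight of the heaps over $S$ is $1/Z_S(p')\le(16/\eps)^{|S|}$. This proves (a).

Every heap over $S$ factors uniquely as a heap over $S-F$ followed by a heap of the kind in (b). The second factor consists of the elements at or above the first occurrence of $F$. The heaps in (b) therefore have total weight $Z_{S-F}(p')/Z_S(p')\le16/\eps$. \qed

\end{document}
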